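\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Cuspidal excursions in negative curvature]{Poisson, Fr\'echet and Erd\H os--Philipp laws for cuspidal excursions in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poisson law for the high cuspidal excursions of geodesics on every geometrically finite manifold or orbifold of pinched negative curvature with finite Bowen--Margulis measure. No coding, mixing rate or further growth condition on the parabolic subgroups is needed. We deduce a necessary and sufficient condition for a Fr\'echet law. For all geometrically finite Kleinian groups with cusps this law holds with an explicit constant and a polynomial error term. We then obtain an Erd\H os--Philipp law, which for Kleinian groups we sharpen to an integral test, and a Hensley-type formula for the dimension of the set of geodesics of bounded height. This extends work of Jaerisch, Kesseb\"ohmer and Stratmann on essentially free Fuchsian groups.
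\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

This paper determines the distribution of the highest cuspidal excursions of a random geodesic. Throughout, $X$ is a complete, simply connected Riemannian manifold with sectional curvatures in $[-b^2,-1]$, and $G$ is a non-elementary, geometrically finite discrete group of isometries of $X$ with parabolic elements. Let $L$ be its limit set, $\delta$ its exponent of convergence and $m$ the Patterson probability measure seen from a point $o\in X$. Our only further assumption is that the Bowen--Margulis measure has finite mass $\|\mu\|$, and we write $\mu$ for its normalisation. Finiteness holds whenever all parabolic subgroups have exponent less than $\delta$, and hence always in constant curvature \cite{DOP}.

Fix a $G$-invariant family $\mathcal H$ of disjoint open horoballs, one at each parabolic point and none containing $o$. The height $\hgt(x)$ of $x\in X$ is its distance from the complement of their union. For $\xi\in L$, let $\xi_t$ be the point at time $t$ on the ray from $o$ to $\xi$, and put
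\[
M_T(\xi):=\max_{0\le t\le T}\hgt(\xi_t),\qquad Y_T:=2\e^{M_T}.
\]
In the upper half-space, a geodesic which penetrates $\{y>1\}$ to height $h$ is a semicircle of diameter $2\e^h$. Thus $Y_T$ is the geometric form of the maximal cuspidal winding.

Let $N_{h,T}(\xi)$ be the number of horoballs in which the ray exceeds height $h$ during $[0,T]$, so that $M_T\le h$ if and only if $N_{h,T}=0$. Let $\lambda(h)$ be the $\mu$-mean number of excursions above height $h$ per unit time. Lemma \ref{lem:rate} expresses $\lambda$ through the tails of the Poincar\'e series of the parabolic subgroups. Finally, put $\Pi_k(x):=\e^{-x}\sum_{i=0}^k x^i/i!$.

\begin{thm}[Poisson law for cuspidal excursions]\label{thm:P}
Let $\nu$ be a probability measure absolutely continuous with respect to $m$, let $k\ge0$ and let $\epsilon\in(0,1)$. There is $h_0$ such that, for all $h\ge h_0$ and all $T\ge0$,
\begin{gather}
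\Pi_k\big(T\lambda(h-\epsilon)\big)-\epsilon\le\nu(N_{h,T}\le k)\le\Pi_k\big(T\lambda(h+\epsilon)\big)+\epsilon,\label{eq:add}\\
\e^{-\epsilon-(1+\epsilon)T\lambda(h-\epsilon)}\le m(M_T\le h)\le\e^{\epsilon-(1-\epsilon)T\lambda(h+\epsilon)}.\label{eq:mult}
\end{gather}
Moreover, for $\alpha>0$, there are constants $c_T>0$ with $\lim_{T\to\infty}\nu(Y_T/c_T\le y)=\exp(-y^{-\alpha})$ for all $y>0$ if and only if $y\mapsto\lambda(\log y)$ is regularly varying with index $-\alpha$.
\end{thm}

The shifts by $\epsilon$ are present because no regularity of $\lambda$ is assumed. Note that \eqref{eq:mult} remains informative when $T\lambda(h)$ is arbitrarily large.

In constant curvature the law becomes explicit. Let $H_1,\dots,H_l$ represent the $G$-orbits in $\mathcal H$, and let $P_j$ be the stabiliser of $H_j$. Let $k_j$ be the rank of $P_j$ and $k_{\max}:=\max_jk_j$. In half-space coordinates with $H_j=\{y>1\}$, put $a_j:=\lim_{x\to\infty}x^{-k_j}\#\{p\in P_j:|p(0)|\le x\}$. Let $s_j$ be the Patterson mass of the cusp, defined in Section \ref{sec:rate}.

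\begin{thm}[Fr\'echet law for Kleinian groups]\label{thm:F}
Let $X$ be real hyperbolic space of curvature $-1$ and of any dimension, and put
\[
\alpha:=2\delta-k_{\max},\qquad \kappa:=\frac{k_{\max}}{\alpha\|\mu\|}\sum_{j:\,k_j=k_{\max}}a_js_j^2 .
\]
For every probability measure $\nu$ absolutely continuous with respect to $m$,
\[
\lim_{T\to\infty}\ \sup_{s>0}\big|\nu(Y_T^\alpha/T\le s)-\exp(-\kappa/s)\big|=0 .
\]
If $d\nu/dm$ is Lipschitz, the supremum is $O(T^{-\theta})$ for each $\theta<\min\{1/3,1/\alpha\}$.
\end{thm}

Laws of this kind go back to the theorem of Galambos \cite{Gal} on continued fractions, which Pollicott \cite{Pol} transferred to the modular surface. Jaerisch, Kesseb\"ohmer and Stratmann \cite[Theorem 1]{JKS} proved a Fr\'echet law for essentially free Fuchsian groups. In \cite[Remark 1]{JKS} they suggested extensions to Kleinian groups with cusps of different ranks and, possibly under growth assumptions, to variable curvature. Theorems \ref{thm:P} and \ref{thm:F} provide both.

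To recover their law, give all bounding horocycles the same length $w$. A long block of $n$ parabolic letters then corresponds to an excursion with $2\e^h=wn+O(1)$. By the ergodic theorem, counting blocks instead of time only rescales $\kappa$.

In finite volume and constant curvature, limit laws are due to Dolgopyat for surfaces (see the account in \cite{JKS}) and to Dolgopyat, Fayad and Liu \cite{DFL} for a fixed cusp in any dimension. Baumgartner and Pollicott \cite{BP} treated certain Bianchi orbifolds, and recently Kim, Lee and Lim \cite{KLL} treated the two cusps of the theta group simultaneously. Kwon and Lim \cite{KL} considered quotients of regular trees. For general geometrically finite manifolds, the earlier results known to us are logarithm laws, Khintchine-type theorems and estimates for the frequency of excursions \cite{SV,Str,HP,KO}, rather than limit distributions. For the modular group with its Ford horoballs, our formula gives $\kappa=6/\pi^2$, in agreement with \cite{Pol}.

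We next describe the almost sure lower envelope of the maxima.

\begin{thm}[Erd\H os--Philipp law and integral test]\label{thm:EP}
For each $\epsilon>0$ we have $m$-almost everywhere
\begin{equation}\label{eq:EP}
\limsup_{T\to\infty}\frac{T\lambda(M_T+\epsilon)}{\log\log T}\le1\le\limsup_{T\to\infty}\frac{T\lambda(M_T-\epsilon)}{\log\log T}.
\end{equation}
In the situation of Theorem \ref{thm:F}, let $\psi\ge1$ be such that $\psi(T)$ and $T/\psi(T)$ are eventually non-decreasing. Then the set
\[
W(\psi):=\{\xi\in L: Y_T^\alpha(\xi)\le\kappa T/\psi(T)\text{ for arbitrarily large }T\}
\]
has $m$-measure $0$ or $1$ according as $I(\psi):=\int^\infty\psi(T)\e^{-\psi(T)}\,dT/T$ converges or diverges.
\end{thm}

For Kleinian groups it follows that $\liminf Y_T^\alpha(\log\log T)/T=\kappa$ almost everywhere, which extends the law in \cite[Theorem 2]{JKS}. The integral test also gives the next term:
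\[
\limsup_{T\to\infty}\frac{\kappa T/Y_T^\alpha-\log\log T}{\log\log\log T}=2\quad\text{almost everywhere}.
\]
The test has the form found by Robbins and Siegmund \cite{RS} for independent variables. For continued fractions and expanding interval maps, see \cite{Phi,HKKP}.

The proof of \eqref{eq:mult} has a further consequence. Here Hausdorff dimension refers to the visual metric.

\begin{cor}\label{cor:H}
Let $L_h:=\{\xi\in L:\sup_TM_T(\xi)\le h\}$. For each $\epsilon\in(0,1)$ and all large $h$,
\[
(1-\epsilon)\lambda(h+\epsilon)\le\delta-\dim_H L_h\le(1+\epsilon)\lambda(h-\epsilon).
\]
In the situation of Theorem \ref{thm:F}, we have $\delta-\dim_HL_h\sim\kappa(2\e^h)^{-\alpha}$.
\end{cor}

This is the analogue of the first-order term in Hensley's formula \cite{Hen} for continued fractions with bounded digits. A formula of this type for non-uniform Fuchsian lattices is due to Marchese \cite{Mar}.

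Our proof compares a stationary geodesic with one that has just completed a high excursion. That such a comparison forces an exponential law is known from \cite{HSV,HLV}. Zweim\"uller \cite{Zwe} observed that ergodicity suffices for it if, after a short delay, the conditioned measures lie in a compact family. We show that the geometry of a cusp provides such a family, and we make the use of ergodicity quantitative by an almost-orthogonality estimate on the limit set (Lemma \ref{lem:erg}). The lower bound in \eqref{eq:mult} uses a Cantor set in the manner of Bishop and Jones \cite{BJ}.

Section 2 contains the geometric and measure-theoretic preparations, and Section 3 the proofs of the results above.

\begin{rem}
We do not claim that the exponent $\theta$ is optimal, and we do not treat groups with infinite Bowen--Margulis measure.
\end{rem}

\section{Preliminaries}

Section 2.1 lists the geometry we need. Section 2.2 recalls the Patterson measure and proves the quantitative form of its ergodicity. Section 2.3 studies the rate $\lambda$, and Section 2.4 cuts geodesics of bounded height into blocks.

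The letters $C,c$ denote positive constants depending only on $G$, $o$, $\mathcal H$ and the auxiliary choices fixed in this section. Further dependence is shown by subscripts. Heights $h$ are always taken sufficiently large. We put $E(h,T):=\{M_T\le h\}$, with $E(h,T):=L$ for $T<0$.

\subsection{Geodesics and Horoballs}

Write $|g|:=d(o,go)$, and let $(x|y)$ be the Gromov product at $o$ on $\overline X=X\cup\partial X$. The function $\rho(x,y):=\e^{-(x|y)}$ satisfies the triangle inequality on $\overline X$ \cite{NS}, and its restriction to $L$ is the visual metric. The norm $\|\cdot\|_\Lip$ is the supremum norm plus the Lipschitz constant for $\rho$.

For $H\in\mathcal H$, let $b_H$ be the Busemann function with $H=\{b_H>0\}$. Then $\hgt=b_H$ on $H$, and $\hgt$ is $1$-Lipschitz and vanishes on $Go$. As before, $H_1,\dots,H_l$ represent the orbits in $\mathcal H$. Let $q_j$, $P_j$ and $b_j$ be their base points, stabilisers and Busemann functions. Each $P_j$ is finitely generated and acts properly discontinuously and cocompactly on $L\setminus\{q_j\}$. All geodesics below lie in a fixed closed neighbourhood $\mathcal C$, of finite radius and containing $o$, of the convex hull of $L$. There is $R$ such that each point of $\mathcal C$ of height $0$ is within $R$ of $Go$. For these facts see \cite{Bow1,Bow2}.

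For distinct $\zeta,\xi\in L\setminus\{q_j\}$, let $\tp_j(\zeta,\xi)$ be the maximum of $b_j$ on the line $(\zeta,\xi)$. The Hamenst\"adt metric
\[
d_j(\zeta,\xi):=\frac{\e^{b_j(o)}\rho(\zeta,\xi)}{\rho(\zeta,q_j)\rho(\xi,q_j)}
\]
on $L\setminus\{q_j\}$ is $P_j$-invariant. We use the following standard consequences of comparison with the hyperbolic plane (see \cite{GH} and \cite[Section 2]{PP}).

\begin{itemize}
\item[(G1)] If $d(x,x')\le r$ and $y\in\overline X$, the point of $[x,y]$ at distance $t$ from $x$ is within $\e^{r-t}$ of $[x',y]$.
\item[(G2)] Let $\gamma,\gamma'$ be segments or rays whose corresponding endpoints either coincide, or lie within $r$ of each other and of $Go$. Then each point $\gamma(t)$ of height greater than $h$ is within $C_r\e^{-h}$ of a point $\gamma'(t')$ with $|t-t'|\le C_r$. This follows from (G1), because $d(\gamma(t),Go)>h$.
\item[(G3)] On a line $v$ not ending at the base point of $H$, the function $b_H\circ v$ is concave and equals $b_H(v(t_0))-|t-t_0|+O(1)$, where $t_0$ is its maximum point. On any segment in $H$, a point at distance at least $t$ from both ends has height at least $t-C$. In particular, a segment of length $3h$ on which $\hgt\le h$ contains a point of height $0$.
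\item[(G4)] We have $\tp_j=\log d_j+O(1)$. If $\xi$ lies in a compact set $Q\subset L\setminus\{q_j\}$ and the line from $\zeta$ to $\xi$ meets $H_j$, then it leaves $H_j$ within $C_Q$ of $o$.
\item[(G5)] Let $v,v'$ be lines from $\zeta$ to $\xi$ and $\xi'$, with $v(0),v'(0)$ on one horosphere at $\zeta$ and within $r$ of $o$. Then $d(v(t),v'(t))\le C_r\,\rho(\xi,\xi')\e^t$ for all $t$.
\end{itemize}

By (G2), for each $g\in G$,
\begin{equation}\label{eq:ginv}
gE(h,T)\subset E(h+C_g\e^{-h},T-C_g).
\end{equation}
Also, the closure of each $G$-orbit in $\overline X$ contains $L$. By compactness, for each open $V\subset\overline X$ meeting $L$ there is therefore a finite set $\mathcal F\subset G$ with
\begin{equation}\label{eq:conn}
\overline X=\bigcup_{f\in\mathcal F}f^{-1}V.
\end{equation}

\subsection{Patterson Measure and Quantitative Ergodicity}

We refer to \cite[Chapter 1]{Rob} for the facts recalled here. The measure $m$ satisfies
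\[
J_g(\xi):=\frac{d(g_*m)}{dm}(\xi)=\e^{\delta(2(go|\xi)-|g|)}.
\]
On the space of parametrised lines $v$ with endpoints $v^\pm\in L$, let
\[
d\tilde\mu:=\rho(v^-,v^+)^{-2\delta}\,dm(v^-)\,dm(v^+)\,dt.
\]
A \emph{weight} is a function $\chi\ge0$ with $\sum_{g\in G}\chi\circ g=1$ almost everywhere. We put $\|\mu\|:=\int\chi\,d\tilde\mu$, and $\int\Psi\,d\mu:=\|\mu\|^{-1}\int\chi\Psi\,d\tilde\mu$ for $G$-invariant $\Psi$. Neither depends on the weight. Since $\|\mu\|<\infty$, the Hopf--Tsuji--Sullivan theorem shows that $\mu$ is ergodic for the geodesic flow, and that $m$ is non-atomic and ergodic for $G$.

For $R_0$ large, the image under $v\mapsto v^+$ of $\tilde\mu$ restricted to $\{d(o,v(0))\le R_0\}$ dominates a positive multiple of $m$. Hence, if a $G$-invariant set $B'$ of lines contains all $v$ with $v^+\in B$ and $d(o,v(0))\le R_0$, then
\begin{equation}\label{eq:transfer}
m(B)\le C\mu(B').
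\end{equation}

Define shadows by $O_r(g):=\{\xi\in L:(go|\xi)\ge|g|-r\}$. If the ray to $\xi$ passes within $r$ of $go$, then $\xi\in O_r(g)$. Conversely, $\xi\in O_r(g)$ implies $d(\xi_{|g|},go)\le C_r$. So $O_r(g)$ has diameter at most $C_r\e^{-|g|}$, and each point lies in at most $C_r$ shadows with $|g|$ in a given unit interval. The formula for $J_g$ and Sullivan's shadow lemma give
\begin{equation}\label{eq:shadow}
m(O_r(g)\cap gE)\le C_r\e^{-\delta|g|}m(E),\qquad m(O_{r_0}(g))\ge c\,\e^{-\delta|g|},
\end{equation}
for all Borel sets $E$ and a fixed $r_0\ge R$. By the ergodic theorem, almost every ray spends a positive proportion of its time within $R+1$ of $Go$. Fatou's lemma and \eqref{eq:shadow} therefore give
\begin{equation}\label{eq:linear}
\sum_{|g|<S}\e^{-\delta|g|}\ge cS\qquad(S\ge1).
\end{equation}

The next lemma says that an almost invariant function is almost constant in the weak sense.

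\begin{lem}\label{lem:erg}
For all measurable $F:L\to[0,1]$, all Lipschitz $\phi$ and all $S\ge1$,
\[
\Big|\int F\phi\,dm-\int F\,dm\int\phi\,dm\Big|\le C\|\phi\|_\Lip\Big(S^{-1/2}+\max_{|g|\le S}\|F\circ g-F\|_{L^1(m)}\Big).
\]
\end{lem}

\begin{proof}
We may assume that $S$ is a large integer and that $\int\phi\,dm=0$. Fix distinct $\zeta_1,\zeta_2\in L$ and Lipschitz functions $f_1,f_2$ with $f_1+f_2=1$, where $f_i$ vanishes near $\zeta_i$. Fix also a Lipschitz function $f_0$ of integral $1$ vanishing near both points. Then $\phi$ is the sum of the two functions $f_i\phi-f_0\int f_i\phi\,dm$, each of integral zero. So we may also assume that $\|\phi\|_\Lip\le1$ and that $\phi$ vanishes on a fixed neighbourhood of a fixed $\zeta\in L$.

Choose $r$ and a neighbourhood $V$ of $\zeta$ in $\overline X$, independent of $\phi$, such that $(x|\xi)\le r$ whenever $x\in V$ and $\phi(\xi)\ne0$. Let $G':=\{g:g^{-1}o\in V\}$. By \eqref{eq:conn}, finitely many right translates of $G'$ cover $G$. Hence \eqref{eq:linear} also holds, for large $S$, with the sum restricted to $G'$. For $g\in G'$ put
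\[
\phi_g:=\e^{-\delta|g|}J_g\cdot(\phi\circ g^{-1}),\quad\text{so that}\quad\int F\phi_g\,dm=\e^{-\delta|g|}\int(F\circ g)\,\phi\,dm .
\]
We have $|\phi_g|\le1$ and $\int\phi_g\,dm=0$. Since $(go|g\xi)=|g|-(g^{-1}o|\xi)$, the function $\phi_g$ vanishes outside $O_r(g)$. The map $g^{-1}$ is $\e^{|g|}$-Lipschitz. So is $\xi\mapsto(go|\xi)$, by the triangle inequality for $\rho$ and the bound $\rho(go,\xi)\ge\e^{-|g|}$. Thus $\phi_g$ is $C\e^{|g|}$-Lipschitz.

Let $\Psi_n$ be the sum of the $\phi_g$ with $g\in G'$ and $n\le|g|<n+1$. By the bounded overlap of shadows, the corresponding sum of the $|\phi_g|$ is at most $C$, and $\Psi_n$ is $C\e^n$-Lipschitz. For $n'\ge n$, each summand of $\Psi_{n'}$ has integral zero and support of diameter at most $C\e^{-n'}$. Therefore $|\int\Psi_n\Psi_{n'}\,dm|\le C\e^{n-n'}$, and so $\|\sum_{n<S}\Psi_n\|_{L^2}\le C\sqrt S$. Integrating against $F$ gives
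\[
\Big|\sum_{g\in G',\,|g|<S}\e^{-\delta|g|}\int(F\circ g)\,\phi\,dm\Big|\le C\sqrt S .
\]
Each integral differs from $\int F\phi\,dm$ by at most $\|F\circ g-F\|_{L^1}$, and the coefficients sum to at least $cS$. The lemma follows.
\end{proof}

\subsection{The Rate of High Excursions}\label{sec:rate}

The measure $\sigma_j:=\e^{\delta b_j(o)}\rho(\cdot,q_j)^{-2\delta}m$ is $P_j$-invariant, and $d_j^{-2\delta}\sigma_j\otimes\sigma_j=\rho^{-2\delta}m\otimes m$. Fix a Lipschitz function $\chi_j\ge0$ with compact support $Q_j\subset L\setminus\{q_j\}$ such that $\sum_{p\in P_j}\chi_j\circ p=1$ on $L\setminus\{q_j\}$. Fix also a point $z_j\in Q_j$. The Patterson mass of the cusp is $s_j:=\int\chi_j\,d\sigma_j$.

Consider the finite measures
\[
\|\mu\|^{-1}\chi_j(\xi)\,\1_{\{\tp_j(\zeta,\xi)>h\}}\,d_j(\zeta,\xi)^{-2\delta}\,d\sigma_j(\zeta)\,d\sigma_j(\xi),
\]
and let $\lambda_j(h)$ be their masses. Identify $(\zeta,\xi)$ with the line from $\zeta$ to $\xi$ which leaves $\{b_j>h\}$ at time $0$. Let $\PP_h$ be the sum over $j$ of the resulting measures on lines, and let $\lambda(h):=\sum_j\lambda_j(h)$ be its mass.

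If $\mathrm{Ex}_h(v)$ is the set of times at which $v$ leaves $\{\hgt>h\}$, then for each function $\Psi(v,s)\ge0$ which is $G$-invariant in $v$,
\begin{equation}\label{eq:campbell}
\int\sum_{s\in\mathrm{Ex}_h(v)}\Psi(v(\cdot+s),s)\,d\mu(v)=\int_{\mathbb R}\int\Psi(v,s)\,d\PP_h(v)\,ds .
\end{equation}
Indeed, on the space of pairs $(v,H)$ with $\sup b_H\circ v>h$, both $\chi(v)$ and $\sum_j\1_{\{H=H_j\}}\chi_j(v^+)$ are weights. They give the two sides of \eqref{eq:campbell}. Thus $\lambda$ is the rate described in the introduction.

For a geodesic $v$ and a compact interval $I$, let $N_h(v,I)$ be the number of $H\in\mathcal H$ with $\max_Ib_H\circ v>h$, and put $N_h(v,\emptyset):=0$. Let $\tau(h):=\mu(\hgt(v(0))>h)$, which tends to $0$. From \eqref{eq:campbell} we obtain
\begin{equation}\label{eq:mean}
\int N_h(v,I)\,d\mu=|I|\lambda(h)+\tau(h).
\end{equation}
By (G3), an excursion of height $u>h$ spends between $2(u-h)$ and $2(u-h)+C$ units of time above $h$. So \eqref{eq:campbell} also gives
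\begin{equation}\label{eq:tau}
h\lambda(h)\le\tau(h/2),\qquad\tau(h)\le C\lambda(h)+2\int_h^\infty\lambda(u)\,du .
\end{equation}

We fix a large constant $K$ and put
\[
\eta=\eta(h):=K\e^{-h},\qquad\Delta(h):=\frac{\lambda(h-\eta)}{\lambda(h+\eta)}-1 .
\]
The constant $K$ is chosen so that $\eta/2$ exceeds the errors arising from (G2) in the proofs of Lemma \ref{lem:rate} and Proposition \ref{prop:main}. These errors do not depend on $K$. We call $h$ \emph{regular} if $\Delta(h)\le\e^{-h/2}$.

\begin{lem}\label{lem:rate}
\begin{enumerate}
\item There are probability densities $\phi_h$ with $\|\phi_h\|_\Lip\le C$ such that the law of $v^+$ under $\PP_h/\lambda(h)$ is within $C(\Delta(h)+\e^{-h})$ of $\phi_hm$ in total variation.
\item We have $(1-C\e^{-h})\Lambda(h+\eta)\le\lambda(h)\le(1+C\e^{-h})\Lambda(h-\eta)$, where
\[
\Lambda(h):=\frac1{\|\mu\|}\sum_js_j^2\sum_{p\in P_j:\ \tp_j(pz_j,z_j)>h}d_j(pz_j,z_j)^{-2\delta}
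\]
and elements $p$ fixing $z_j$ are omitted.
\item We have $\lambda(h)\ge c\,\e^{-2\delta h}$. For each $\epsilon>0$ and all large $h$, the interval $[h,h+\epsilon]$ contains a regular height.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi,\xi'\in Q_j$ and $\tp_j(\zeta,\xi)>h-1$. By (G4), $d_j(\zeta,\xi)\ge c\,\e^h$, whereas $d_j(\xi,\xi')\le C$. So the lines from $\zeta$ to $\xi$ and to $\xi'$ both reach height $h-C$, and both leave $H_j$ within $C$ of $o$. Applying (G2) to the rays from the exit points to $\zeta$, we find
\begin{equation}\label{eq:move}
\frac{d_j(\zeta,\xi')}{d_j(\zeta,\xi)}=1+O(\e^{-h}),\qquad|\tp_j(\zeta,\xi')-\tp_j(\zeta,\xi)|\le\eta/2 .
\end{equation}

(1) The image of $\PP_h$ under $v\mapsto v^+$ is $\sum_j\Phi_j(h,\cdot)\chi_j\sigma_j/s_j$, where
\[
\Phi_j(h,\xi):=\frac{s_j}{\|\mu\|}\int_{\{\tp_j(\zeta,\xi)>h\}}d_j(\zeta,\xi)^{-2\delta}\,d\sigma_j(\zeta).
\]
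Use \eqref{eq:move} to compare $\Phi_j(h,\xi)$ with $\Phi_j(h\pm\eta,\xi')$, and average over $\xi'$ with respect to $\chi_j\sigma_j/s_j$. For $\xi\in Q_j$ this gives
\[
(1-C\e^{-h})\lambda_j(h+\eta)\le\Phi_j(h,\xi)\le(1+C\e^{-h})\lambda_j(h-\eta).
\]
The number $\lambda_j(h)$ lies between the same bounds. Summing over $j$, we obtain (1) with $\phi_hm:=\lambda(h)^{-1}\sum_j\lambda_j(h)\chi_j\sigma_j/s_j$.

(2) Insert $1=\sum_p\chi_j(p^{-1}\zeta)$ in the definition of $\lambda_j(h)$ and substitute $p\zeta$ for $\zeta$. Now both $\zeta$ and $\xi$ range over $Q_j$. The functions $d_j$ and $\tp_j$ are symmetric and $P_j$-invariant. So two applications of \eqref{eq:move} replace $(p\zeta,\xi)$ by $(pz_j,z_j)$, with the stated errors.

(3) The function $p\mapsto d_j(pz_j,z_j)$ is subadditive and unbounded on the finitely generated group $P_j$. It therefore takes a value in every interval $[x,x+C]$ with $x\ge0$. By (G4), a single term of $\Lambda$ gives the lower bound for $\lambda$. Consequently $\log\lambda$ decreases by at most $C_\epsilon h$ on $[h,h+\epsilon]$. This interval contains at least $c_\epsilon\e^h$ disjoint intervals of length $2K\e^{-h}$. On one of them $\log\lambda$ decreases by at most $C_\epsilon h\e^{-h}$, and its midpoint is regular.
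\end{proof}

We need a counterpart of (1) for the stationary measure.

\begin{lem}\label{lem:lift}
There is a weight $\chi$ such that the law of $v^+$ under $\hat\mu:=\chi\tilde\mu/\|\mu\|$ has a Lipschitz density with respect to $m$. Moreover, if $\chi(v)>0$ and $N_h(v,[0,3h])=0$, then $d(o,v(0))\le3h$.
\end{lem}

\begin{proof}
Put $\beta_j:=\min\{1,\max\{0,b_j\}\}$. By cocompactness there is a compactly supported Lipschitz function $\beta_0\ge0$ on $X$ with $\sum_g\beta_0\circ g=1-\min\{1,\hgt\}$ on $\mathcal C$. Then
\[
\chi(v):=\beta_0(v(0))+\sum_{j=1}^l\chi_j(v^+)\beta_j(v(0))
\]
is a weight. Suppose that $\chi(v)>0$ and $d(o,v(0))>3h$. By (G4), $v$ stays in some $H_j$ during $[0,3h-C]$, and by (G3) it exceeds height $h$ there. This proves the last assertion.

The density of $v^+$ at $\xi$ is $\|\mu\|^{-1}\int A(\zeta,\xi)\rho(\zeta,\xi)^{-2\delta}dm(\zeta)$, where
\[
A(\zeta,\xi):=\int_{(\zeta,\xi)}\beta_0+\sum_{j=1}^l\chi_j(\xi)\int_{(\zeta,\xi)}\beta_j
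\]
and the integrals are taken with respect to arc length. If $A(\zeta,\xi)>0$, the line passes within $C$ of $o$, so that $\rho(\zeta,\xi)\ge c$. For $\xi$ near $Q_j$ and $\rho(\zeta,\xi)$ bounded below, (G3) and (G4) give $\int_{(\zeta,\xi)}\beta_j=2\log(1/\rho(\zeta,q_j))+O(1)$. Since $\|\mu\|<\infty$, the function $w(\zeta):=1+\sum_j\log(1/\rho(\zeta,q_j))$ is therefore $m$-integrable, and $A\le Cw$.

Now let $A(\zeta,\xi)>0$ and let $\rho(\xi,\xi')$ be small. Parametrise the lines to $\xi$ and $\xi'$ as in (G5). All integrands contributing to $A(\zeta,\xi)$ or $A(\zeta,\xi')$ are Lipschitz functions on $X$, and they vanish along both lines for $t\ge C$. By (G5), corresponding integrals differ by at most $C\rho(\xi,\xi')$. Hence $\xi\mapsto A(\zeta,\xi)\rho(\zeta,\xi)^{-2\delta}$ is $Cw(\zeta)$-Lipschitz. Integration over $\zeta$ completes the proof.
\end{proof}

\subsection{Blocks of Bounded Height}

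For $T_0\ge0$, let $\mathcal A(h,T_0)$ be the set of $g\in G$ for which there is a segment $\gamma:[0,t]\to\mathcal C$ such that
\begin{itemize}
\item $T_0\le t\le T_0+3h$, $d(\gamma(0),o)\le R$ and $d(\gamma(t),go)\le R$;
\item $\hgt\le h$ on $\gamma$, and $\hgt>0$ on $\gamma([T_0,t))$.
\end{itemize}
For such $g$ we have $T_0-2R\le|g|\le T_0+3h+2R$, and by (G2), $\hgt\le h+C\e^{-h}$ on $[o,go]$.

\begin{lem}\label{lem:block}
The shadows $O_R(g)$ with $g\in\mathcal A(h,T_0)$ cover $E(h,T_0+3h)$, and
\begin{equation}\label{eq:Z}
\sum_{g\in\mathcal A(h,T_0)}\e^{-\delta|g|}\le C\,m\big(E(h+C\e^{-h},T_0)\big).
\end{equation}
Moreover, for all large $h'$ and all $T'$,
\begin{multline}\label{eq:quasi}
m\big(E(h,T_0+3h)\cap E(h',T')\big)\\
\le C\,m\big(E(h+C\e^{-h},T_0)\big)\,m\big(E(h'+C\e^{-h'},T'-T_0-4h)\big).
\end{multline}
\end{lem}

\begin{proof}
For the covering, stop the ray to $\xi\in E(h,T_0+3h)$ at the first time $t\ge T_0$ at which its height is $0$. By (G3), $t\le T_0+3h$.

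By (G2), each $O_{r_0}(g)$ with $g\in\mathcal A(h,T_0)$ is contained in $E(h+C\e^{-h},T_0)$. So \eqref{eq:Z} follows from \eqref{eq:shadow} once we know that these shadows have bounded overlap. Among the elements whose shadow contains a given $\xi$, let $g'$ have the largest $|g'|$, and let $\gamma':[0,t']\to\mathcal C$ be its segment. For any other such $g$, the point $go$ is within $C$ of a point $\gamma'(s)$ with $s=|g|+O(1)$. Then $\hgt(\gamma'(s))\le C$. Since $\gamma'([T_0,t'))$ lies in one horoball, (G3) forces $s\le T_0+C$ or $s\ge t'-C$. Thus $|g|$ is within $C$ of $T_0$ or of $|g'|$, which leaves at most $C$ elements $g$.

Finally, if $g\in\mathcal A(h,T_0)$ and $\xi\in O_R(g)\cap E(h',T')$, then (G2) gives $g^{-1}\xi\in E(h'+C\e^{-h'},T'-T_0-4h)$. Now \eqref{eq:quasi} follows from \eqref{eq:shadow} and \eqref{eq:Z}.
\end{proof}

\section{Proofs of the Main Results}

All the results rest on the following Poisson approximation. Put
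\[
\omega(h):=\lambda(h)^{1/3}+\tau(h/2)+\Delta(h)+\e^{-h},
\]
and note that $\omega(h)\to0$ as $h\to\infty$ through regular heights.

\begin{prop}\label{prop:main}
For all large $h$, all $T\ge0$, all $k\ge0$ and every probability measure $\nu=\phi m$ with $\phi$ Lipschitz,
\[
\big|\nu(N_{h,T}\le k)-\Pi_k(T\lambda(h))\big|\le C(k+1)\|\phi\|_\Lip\,(1+T\lambda(h))\,\omega(h).
\]
\end{prop}

\begin{proof}
We may assume that $\Delta(h)\le1$. Write $\lambda:=\lambda(h)$ and put
\[
S:=3h+\lambda^{-2/3},\qquad\mathcal E_T:=(1+T\lambda)\omega(h),\qquad U_k(T):=m(N_{h,T}\le k).
\]
By \eqref{eq:tau}, $S^{-1/2}+S\lambda\le C\omega(h)$. The proposition follows from three claims, whose implied constants do not depend on $k$.

\begin{description}
\item[Claim 1] $\nu(N_{h,T}\le k)=U_k(T)+O(\|\phi\|_\Lip\,\mathcal E_T)$.
\item[Claim 2] Both $u_k(T):=\mu(N_h(v,[0,T])\le k)$ and $\lambda^{-1}\PP_h(N_h(v,[0,T])\le k)$ equal $U_k(T)+O(\mathcal E_T)$.
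\item[Claim 3] $u_k(T)=\Pi_k(T\lambda)+O((k+1)\mathcal E_T)$.
\end{description}

\noindent\textit{Claim 1.} Let $B$ be the set of $\xi\in L$ for which at least one of the following conditions fails:
\begin{itemize}
\item[(a)] $\hgt(\xi_t)\le h-\eta/2$ for all $t\ge0$ within $6S$ of $\{0,T\}$;
\item[(b)] $N_{h-\eta/2,T}(\xi)=N_{h+\eta/2,T}(\xi)$.
\end{itemize}
To estimate $m(B)$, let $v$ be a line with $v^+=\xi$ and $d(o,v(0))\le R_0$. Suppose that $v$ has height at most $h-\eta$ at all times within $7S$ of $\{0,T\}$, and that $N_{h-\eta}(v,[0,T])=N_{h+\eta}(v,[0,T])$. Then (a) holds by (G2). Next, suppose that the ray to $\xi$ exceeds $h-\eta/2$ in a horoball during $[0,T]$. By (a) and (G2), $v$ exceeds $h-\eta$ in this horoball during $[0,T]$. Hence $v$ exceeds $h+\eta$ there at a time in $[7S,T-7S]$, and so the ray exceeds $h+\eta/2$ there during $[0,T]$. Thus (b) holds as well. By \eqref{eq:transfer} and \eqref{eq:mean}, it follows that
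\[
m(B)\le C\Big(S\lambda(h-\eta)+\tau(h-\eta)+T\big(\lambda(h-\eta)-\lambda(h+\eta)\big)\Big)\le C\mathcal E_T .
\]

Now let $\xi\notin B$, and let $\gamma$ be a ray to $\xi$ with $d(o,\gamma(0))\le S$. By (G1), for $t\ge3S$ each of $\gamma(t)$ and $\xi_t$ is within $\e^{-2S}<\eta/2$ of a point of the other ray, whose time parameter differs from $t$ by at most $2S$. Together with (a), this gives
\[
N_{h+\eta/2,T}(\xi)\le N_h(\gamma,[3S,T])\le N_{h-\eta/2,T}(\xi),
\]
where $[3S,T]$ is empty if $T<3S$. By (b),
\begin{equation}\label{eq:stable}
N_h(\gamma,[3S,T])=N_{h,T}(\xi).
\end{equation}
Let $F(\xi)$ be the indicator of the event that the ray from $o$ to $\xi$ satisfies $N_h(\cdot,[3S,T])\le k$. For $|g|\le S$, apply \eqref{eq:stable} to the ray from $g^{-1}o$ to $\xi$. This shows that $F\circ g=F=\1_{\{N_{h,T}\le k\}}$ outside $B$. Claim 1 now follows from Lemma \ref{lem:erg}.

\medskip\noindent\textit{Claim 2.} By \eqref{eq:stable}, we have $N_h(v,[0,T])=N_{h,T}(v^+)$ for each line $v$ with
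\begin{equation}\label{eq:good}
v^+\notin B,\qquad d(o,v(0))\le S,\qquad N_h(v,[0,3S])=0 .
\end{equation}
By Lemma \ref{lem:lift} and \eqref{eq:mean}, these conditions fail with $\hat\mu$-probability $O(\mathcal E_T)$. Claim 1, applied to the density in Lemma \ref{lem:lift}, gives the assertion for $u_k$.

Under $\PP_h$, the line $v$ descends from height $h$ at time $0$. By (G3) and (G4), it leaves $H_j$ by time $h+C$, at a point within $C$ of $o$. In particular $d(o,v(0))\le S$. If $v^+\notin B$, then (a) and (G2), applied to the ray starting at the exit point, give $N_h(v,[0,3S])=0$. So \eqref{eq:good} holds whenever $v^+\notin B$. The assertion for $\PP_h$ follows from Lemma \ref{lem:rate}(1), the bound for $m(B)$ and Claim 1.

\medskip\noindent\textit{Claim 3.} The function $s\mapsto N_h(v,[s,T])$ on $[0,T]$ is right-continuous. It drops by one at each point of $\mathrm{Ex}_h(v)\cap(0,T]$ and is otherwise constant. Hence it is greater than $k$ at $0$ and at most $k$ at $T$ exactly when some $s\in\mathrm{Ex}_h(v)\cap(0,T]$ satisfies $N_h(v,[s,T])=k$. Such an $s$ is unique. By stationarity and \eqref{eq:campbell},
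\[
u_k(0)-u_k(T)=\int_0^T\PP_h\big(N_h(v,[0,t])=k\big)\,dt .
\]
With $u_{-1}:=0$, Claim 2 gives $u_k'(t)=-\lambda(u_k(t)-u_{k-1}(t))+O(\lambda\mathcal E_t)$ for almost every $t$. The functions $t\mapsto\Pi_k(t\lambda)$ satisfy the same system without error terms. For the differences $D_k(t):=u_k(t)-\Pi_k(t\lambda)$, with $D_{-1}:=0$, we obtain
\[
|D_k(T)|\le|D_k(0)|+\lambda\int_0^T\e^{-\lambda(T-t)}\big(|D_{k-1}(t)|+C\mathcal E_T\big)\,dt .
\]
Since $|D_k(0)|\le\tau(h)$, Claim 3 follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
\textit{The estimate \eqref{eq:add}.} Lipschitz densities are dense among all probability densities. Also, $\nu(N_{h,T}\le k)$ and $\Pi_k(T\lambda(h))$ decrease in $T$, and $\Pi_k(x)\to0$ as $x\to\infty$. So Proposition \ref{prop:main} implies that
\[
\sup_{T\ge0}\big|\nu(N_{h,T}\le k)-\Pi_k(T\lambda(h))\big|\to0
\]
as $h\to\infty$ through regular heights. By Lemma \ref{lem:rate}(3), both $[h-\epsilon,h]$ and $[h,h+\epsilon]$ contain regular heights. Monotonicity in $h$ gives \eqref{eq:add}.

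\medskip\noindent\textit{The Fr\'echet criterion.} By \eqref{eq:add} with $k=0$, and since $\lambda>0$, the L\'evy distance between the distribution functions $h\mapsto\nu(M_T\le h)$ and $h\mapsto\e^{-T\lambda(h)}$ on $[0,\infty)$ tends to $0$ as $T\to\infty$. This distance is translation invariant, so the two families have the same limits under any centring. For integer $T$, the second is the law of the maximum of $T$ independent variables with distribution function $\e^{-\lambda}$. Gnedenko's theorem \cite{Gne} says that rescaled maxima of independent, identically distributed variables converge to $\exp(-y^{-\alpha})$ exactly when their tail is regularly varying with index $-\alpha$. Applying it to the exponentials of our variables gives the criterion.

\medskip\noindent\textit{The upper bound in \eqref{eq:mult}.} Let $A$ be large in terms of $\epsilon$, and let $h$ be large in terms of both. The constants $C,c$ below depend on neither $A$ nor $\epsilon$. Choose a regular $h'\in[h+\epsilon/2,h+\epsilon]$ and put $T_0:=A/\lambda(h')$ and $T_1:=T_0+3h$. By \eqref{eq:tau}, $T_1/T_0\to1$ as $h\to\infty$. By \eqref{eq:Z} and Proposition \ref{prop:main},
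\[
\sum_{g\in\mathcal A(h,T_0)}\e^{-\delta|g|}\le C\,m(E(h',T_0))\le C\e^{-A}.
\]
Let $\xi\in E(h,nT_1)$. Put $t_0:=0$, and let $t_i$ be the first time $t\ge t_{i-1}+T_0$ with $\hgt(\xi_t)=0$. By (G3), $t_i\le t_{i-1}+T_1$ for $i\le n$. Choose $w_i\in G$ with $d(w_io,\xi_{t_i})\le R$ and $w_0=\mathrm{id}$. Then $g_i:=w_{i-1}^{-1}w_i$ lies in $\mathcal A(h,T_0)$. Moreover, $\xi\in O_R(w_n)$ and $|w_n|\ge\sum_i(|g_i|-3R)$. Hence $E(h,nT_1)$ is covered by shadows $O_R(w)$ with $|w|\ge nT_0-R$ and
\begin{equation}\label{eq:cover}
\sum_w\e^{-s|w|}\le\big(C\e^{-A+(\delta-s)T_1}\big)^n\qquad(0\le s\le\delta).
\end{equation}
Taking $s=\delta$ and $n=\lfloor T/T_1\rfloor$, we find
\[
\log m(E(h,T))\le2A-(1-\epsilon/2)T\lambda(h').
\]
This gives the upper bound if $T\lambda(h')\ge4A/\epsilon$. For smaller $T$, it follows from $E(h,T)\subset E(h',T)$ and Proposition \ref{prop:main}.

\medskip\noindent\textit{The lower bound in \eqref{eq:mult}.} Now choose a regular $h'\in[h-\epsilon,h-\epsilon/2]$ and put $T_0:=A/\lambda(h')$. By Lemma \ref{lem:block} and Proposition \ref{prop:main}, the shadows $O_R(g)$ with $g\in\mathcal A(h',T_0)$ cover a set of measure at least $\e^{-A}/2$.

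We first thin out $\mathcal A(h',T_0)$. Let $r$ be a constant to be fixed below. Go through the elements in order of increasing $|g|$, and keep $g$ unless $(go|g'o)>|g'|-r$ for some $g'$ already kept. In that case $O_R(g)\subset O_{R+r+1}(g')$, by the triangle inequality for $\rho$. By \eqref{eq:shadow}, the kept elements satisfy $\sum\e^{-\delta|g|}\ge c_r\e^{-A}$.

Next we make them concatenable. Fix open sets $V^+,V^-\subset\overline X$ which meet $L$ and have disjoint closures. Apply \eqref{eq:conn} to smaller open sets with closures in $V^\pm$. For each $g$ with $|g|$ large, this gives $f,f'$ in a fixed finite set such that $\tilde g:=fgf'^{-1}$ satisfies $\tilde go\in V^+$ and $\tilde g^{-1}o\in V^-$. Take the pair $(f,f')$ which accounts for the largest part of the last sum, and let $\mathcal B$ be the set of the corresponding $\tilde g$. With $C$ independent of $r$, we have for $g,g'\in\mathcal B$:
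\begin{itemize}
\item[(i)] $|g|\ge T_0-C$, and $\hgt\le h'+C\e^{-h'}$ on $[o,go]$, by (G2);
\item[(ii)] $(g^{-1}o|g'o)\le C$;
\item[(iii)] $(go|g'o)\le\min\{|g|,|g'|\}-r+C$ if $g\ne g'$.
\end{itemize}
Moreover, $Z:=\sum_{g\in\mathcal B}\e^{-\delta|g|}\ge c_r\e^{-A}$.

For $g_1,g_2,\ldots\in\mathcal B$ put $w_i:=g_1\cdots g_i$. By (i) and (ii), the broken geodesic through the points $w_io$ has long sides and bounded Gromov products at its corners. By the local-to-global principle for quasi-geodesics \cite{GH}, each $[o,w_no]$ passes within $C$ of all $w_io$ with $i\le n$, and $|w_i|\ge|w_{i-1}|+|g_i|-C$. Fix $r_1\ge r_0$, independent of $r$, such that $\lim_iw_io$ lies in every $O_{r_1}(w_n)$. Then
\begin{equation}\label{eq:track}
d(\xi_{|w_i|},w_io)\le C\qquad\text{for all }\xi\in O_{r_1}(w_n)\text{ and }i\le n .
\end{equation}
By (i) and (G2), it follows that $O_{r_1}(w_n)\subset E(h,nT_2)$, where $T_2:=T_0-C$ is chosen so that $|w_n|\ge nT_2$.

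Suppose that the shadows of two different words of length $n$ intersect, and let $g\ne g'$ be the first letters at which they differ. Then \eqref{eq:track} gives $(go|g'o)\ge\min\{|g|,|g'|\}-C$. We now fix $r$ so large that this contradicts (iii). The shadows of the words of length $n$ are then disjoint. Since $|w_n|\le\sum_i|g_i|$, the shadow lemma yields $m(E(h,nT_2))\ge cZ^n$. With $n=\lceil T/T_2\rceil$ we find
\[
\log m(E(h,T))\ge-2A-(1+\epsilon/2)T\lambda(h').
\]
This gives the lower bound if $T\lambda(h')\ge4A/\epsilon$. Proposition \ref{prop:main}, applied at $h'$, again covers smaller $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:F}]
In coordinates with $H_j=\{y>1\}$, the metric $d_j$ is Euclidean and $\tp_j=\log(d_j/2)$. By Bieberbach's theorem, a subgroup of finite index in $P_j$ acts as a lattice of translations on an affine subspace of dimension $k_j$. Hence
\[
\#\{p\in P_j:d_j(pz_j,z_j)\le x\}=a_jx^{k_j}+O(x^{k_j-1}).
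\]
The series in Lemma \ref{lem:rate}(2) converges, so $2\delta>k_j$. Partial summation gives
\[
\sum_{p:\ d_j(pz_j,z_j)>x}d_j(pz_j,z_j)^{-2\delta}=\frac{a_jk_j}{2\delta-k_j}\,x^{k_j-2\delta}\big(1+O(1/x)\big).
\]
Taking $x=2\e^h$, we obtain from Lemma \ref{lem:rate}(2) that
\begin{equation}\label{eq:klein}
\lambda(h)=\kappa(2\e^h)^{-\alpha}\big(1+O(\e^{-h})\big).
\end{equation}
Thus $\Delta(h)=O(\e^{-h})$, and \eqref{eq:tau} gives $\tau(h/2)=O(\lambda(h)^{1/2})$. Therefore $\omega(h)\le C\lambda(h)^{\theta_0}$, where $\theta_0:=\min\{1/3,1/\alpha\}$.

Let $d\nu/dm$ be Lipschitz. For $s\ge\kappa/\log T$, define $h$ by $(2\e^h)^\alpha=sT$. Proposition \ref{prop:main} and \eqref{eq:klein} give
\[
\nu(Y_T^\alpha/T\le s)=\e^{-\kappa/s}+O\big((\log T)^{1+\theta_0}\,T^{-\theta_0}\big).
\]
For smaller $s$ the same estimate follows by monotonicity, since then $\e^{-\kappa/s}\le1/T$. The assertion for general $\nu$ follows by approximation in total variation.
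\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EP}]
We use the Kochen--Stone lemma \cite{KS} in the following form. If $\sum m(A_n)=\infty$ and $\sum_{i,n\le N}m(A_i\cap A_n)\le C(\sum_{n\le N}m(A_n))^2$ for all large $N$, then $\limsup A_n$ has positive measure. By ergodicity, its $G$-translates then cover almost all of $L$.

For small $x>0$ put $\ell(x):=\sup\{h:\lambda(h)\ge x\}$. Then $\lambda\ge x$ below $\ell(x)$ and $\lambda<x$ above it, and $\ell(x)\to\infty$ as $x\to0$. Note also that $M_T\to\infty$ almost everywhere, by \eqref{eq:mult}.

\medskip\noindent\textit{The first inequality in \eqref{eq:EP}.} Let $a>1$, $T_n:=a^n$ and $\ell_n:=\ell(a(\log n)/T_n)$. Apply \eqref{eq:mult} with a tolerance $\epsilon'<\epsilon$ such that $(1-\epsilon')a>1$. It shows that $\sum_nm(E(\ell_n-\epsilon,T_n))<\infty$. So almost everywhere, for all large $n$ and all $T\in[T_n,T_{n+1}]$, we have $M_T+\epsilon>\ell_n$, and hence $T\lambda(M_T+\epsilon)\le a^2\log n$. Now let $a\downarrow1$.

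\medskip\noindent\textit{The second inequality in \eqref{eq:EP}.} Let $\epsilon$ be small, and put
\[
T_n:=n^n,\qquad\ell_n:=\ell\big((1-2\epsilon)(\log n)/T_n\big),\qquad\epsilon_n:=\epsilon/\lceil\log n\rceil .
\]
The sets
\[
E_{n,i}:=E\big(\ell_n+2\epsilon+i\epsilon_n,\,(1-i\epsilon_n)T_n\big),\qquad0\le i\le\lceil\log n\rceil,
\]
increase with $i$. By \eqref{eq:mult}, $m(E_{n,0})\ge1/n$ for large $n$. So two consecutive sets, which we call $A_n\subset A_n^+$, satisfy $m(A_n^+)\le\e\,m(A_n)$.

Lemma \ref{lem:rate}(3) and $\lambda(\ell_n+1)<(\log n)/T_n$ give $\e^{-\ell_n}=o(\epsilon_n)$. Since $h\lambda(h)\to0$ and $\lambda(\ell_n-1)\ge(1-2\epsilon)(\log n)/T_n$, we have $\ell_n=o(\epsilon_nT_n)$. Also $T_{n-1}=o(\epsilon_nT_n)$. Thus the losses of height and time in \eqref{eq:quasi} are absorbed by passing from $A_n$ to $A_n^+$. For all large $i<n$ we obtain
\[
m(A_i\cap A_n)\le C\,m(A_i^+)\,m(A_n^+)\le C\,m(A_i)\,m(A_n).
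\]
Since $m(A_n)\ge1/n$, the Kochen--Stone lemma applies. By \eqref{eq:ginv}, almost every point therefore satisfies $M_T\le\ell_n+4\epsilon$ at $T=(1-2\epsilon)T_n$ for infinitely many $n$. It follows that
\[
\limsup_{T\to\infty}\frac{T\lambda(M_T-5\epsilon)}{\log\log T}\ge(1-2\epsilon)^2 .
\]
The left side is non-decreasing in $\epsilon$, so it is at least $1$ for every $\epsilon>0$.

\medskip\noindent\textit{The integral test.} Write $\psi_0(T):=\log\log T$, and suppose first that $\psi_0/2\le\psi\le2\psi_0$. We use the subsequence $T_n:=\exp(n/\log n)$ familiar from the independent case, for which $T_{n+1}/T_n-1\sim1/\log n$. For large $n$, put $x_n:=\psi(T_n)\asymp\log n$. The monotonicity assumptions give $x_n\le x_{n+1}\le x_nT_{n+1}/T_n\le x_n+C$. Hence $I(\psi)$ converges if and only if $\sum\e^{-x_n}$ does.

Define $h_n$ by $(2\e^{h_n})^\alpha=\kappa T_n/x_n$. By Proposition \ref{prop:main} and \eqref{eq:klein},
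\begin{equation}\label{eq:sharp}
m(E(h,t))\asymp\exp(-x_nt/T_n)\quad\text{for }|h-h_n|\le\e^{-h_n/2},\ 0\le t\le2T_n .
\end{equation}
Indeed, the errors are $O(T_n^{-c})$, whereas the right side is at least $(\log T_n)^{-4}$.

If $Y_T^\alpha(\xi)\le\kappa T/\psi(T)$ for some $T\in[T_{n-1},T_n]$, then $\xi\in E(h_n,T_{n-1})$. This set has measure $O(\e^{-x_n})$, and the Borel--Cantelli lemma settles the convergent case.

In the divergent case, put $A_n:=E(h_n-\e^{-h_n/2},T_{n+1})$, so that $m(A_n)\asymp\e^{-x_n}$. For large $i<n$, \eqref{eq:quasi} and \eqref{eq:sharp} give
\[
m(A_i\cap A_n)\le C\e^{-x_i}\exp\big(-x_n(1-T_{i+1}/T_{n+1})\big).
\]
Here $\log(T_{n+1}/T_{i+1})\ge c(n-i)/\log n$. If $n-i\ge(\log n)^2$, the last exponential is therefore at most $C\e^{-x_n}$. Otherwise it is at most $\e^{-c(n-i)}+n^{-c}$. For fixed $i$ there are $O((\log i)^2)$ indices $n$ of this second kind, so these bounds have a sum which is bounded uniformly in $i$. Thus the Kochen--Stone lemma applies. By \eqref{eq:ginv}, each $g\in G$ satisfies $gA_n\subset E(h_n,T_n)$ for all large $n$. Hence $m(W(\psi))=1$.

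For general $\psi$, put $\psi^*:=\max\{\psi_0/2,\min\{\psi,2\psi_0\}\}$. Note that $I(2\psi_0)<\infty$. Note also that a non-decreasing function which is at least $1$, and is at most $\psi_0(T)/2$ for arbitrarily large $T$, has divergent integral. Indeed, its integral up to such a $T$ is at least $c\sqrt{\log T}$.

If $I(\psi)<\infty$, it follows that eventually $\psi^*=\min\{\psi,2\psi_0\}$. Then $I(\psi^*)<\infty$, and $W(\psi)\subset W(\psi^*)$ is a null set. If $I(\psi)=\infty$, then either $\psi^*\le\psi$ eventually, or $\psi^*(T)=\psi_0(T)/2$ for arbitrarily large $T$. In both cases $I(\psi^*)=\infty$. Since $W(\psi^*)\subset W(\psi)\cup W(2\psi_0)$ and $W(2\psi_0)$ is null, we conclude that $m(W(\psi))=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
We use the two constructions in the proof of \eqref{eq:mult}. The shadows in \eqref{eq:cover} cover $L_h$ and have diameter at most $C\e^{-|w|}$. Hence $\dim_HL_h\le\delta-(A-C)/T_1$, which gives the first inequality.

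For the second, give each $g\in\mathcal B$ the probability $\e^{-\delta|g|}/Z$. Let $\nu$ be the image of the product measure on $\mathcal B^{\mathbb N}$ under $(g_i)\mapsto\lim_iw_io$. Then $\nu$ is carried by $L_h$. Let $\xi$ be such a limit, let $t$ be large and put $n:=\lceil t/T_2\rceil$. The shadows $O_{r_1}(w_n)$ of the words of length $n$ are disjoint and have diameter at most $C\e^{-t}$. By \eqref{eq:shadow}, each word has probability at most $CZ^{-n}m(O_{r_1}(w_n))$. For balls in the visual metric, this gives
\[
\nu\big(B(\xi,\e^{-t})\big)\le CZ^{-n}\,m\big(B(\xi,C\e^{-t})\big)\le C_{\mathcal B}\,Z^{-n}\e^{-\delta t}.
\]
The last inequality follows from \eqref{eq:shadow}, because by \eqref{eq:track} the ray to $\xi$ stays within a distance $C_{\mathcal B}$ of $Go$. Since $Z\ge c\,\e^{-A}$, the mass distribution principle gives $\dim_HL_h\ge\delta-(A+C)/T_2$, as required. The Kleinian case follows from \eqref{eq:klein}.
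\end{proof}

\end{document}
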